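# Lifetime of the Moving Solid in Strongly Driven Periodic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the sliding state of the three dimensional driven random-field XY model. Simulations have indicated that the force needed for comoving sites to percolate grows as $\ln T$ with the observation time $T$. We prove that it is at most $C(\ln T)^{1/9}$, so that under a large force $f$ the moving solid survives for a time at least $\exp(cf^9)$. The exponent 9 is exact for the growth of elastic strain: at time $\exp(\lambda f^9)$, with $\lambda$ small, the root-mean-square strain is of order $\lambda$. We also prove that phase slips occur with positive density at every large force. Whether they eventually destroy percolation is left open.

**Keywords:** CDW, plastic flow, moving solid, phase slip, random field, XY model, rare regions

---

A periodic medium pulled through quenched disorder, such as a charge density wave (CDW) or a flux line lattice [1,2], can slide in two ways. In plastic flow, different regions have different DC velocities and the medium tears between them. In a moving solid, a macroscopic part of the medium shares one DC velocity. Since fast motion averages out the pinning, a transition to the moving solid at strong drive has been proposed [3,4]. Against this stands Coppersmith's argument [5] that a large region with atypical pinning must tear away: its excess drag grows with its volume, while the restoring force grows only with its surface.

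Nogawa, Yoshino and Matsukawa [6] made this a percolation problem for the bonds that do not slip during an observation time $T$. From simulations they inferred a critical force and a corresponding lifetime,

$$f_c(T)=f_0\ln(T/t_0),\qquad \tau(f)=t_0\exp(f/f_0).\tag{1}$$

They argued that eq. (1) holds for arbitrarily long times, and interpreted it as activation at the shaking temperature of ref. [3]. In this article we prove that eq. (1) fails at large $f$, and we find the time scale on which the sliding state does become strained. We know of no earlier rigorous bound on $\tau(f)$.

The model is that of ref. [6]. On $\mathbb Z^3$, or on a periodic cube (torus) of side $L$,

$$\dot\theta_i=G_i-\sin(\theta_i-\beta_i)+f,\qquad G_i=\kappa\sum_{j\sim i}\sin(\theta_j-\theta_i).\tag{2}$$

Here $\kappa=J/6$ with any fixed coupling $J>0$, and the $\beta_i$ are independent and uniform on $[0,2\pi)$. As in ref. [6], all phases are initially equal, $\theta_i(0)=0$. We regard a torus as $\mathbb Z^3$ with periodic $\beta$.

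The mean field version of eq. (2) was analyzed by Strogatz *et al.* [7]. For elastic models, the high-velocity expansion goes back to Sneddon, Cross and Fisher [8], and the no-passing rule to Middleton [9]. Balents and Fisher [4] and Chen *et al.* [10] described the sliding state by a static random drag. The latter added a Kardar–Parisi–Zhang term and used the Cole–Hopf transformation to argue that the strongest defect sets the velocity. Related pictures apply to oscillator lattices [11]. We use all these ideas. In those effective equations, however, the coupling is harmonic or the expansion is formal, whereas we must control the bounded coupling in eq. (2) for extremely long times.

After a fixed precursor time $t_w$, let $\omega^i_{\rm DC}$ be the mean of $\dot\theta_i$ over a time $T\ge1$. A bond is *connected* if $|\omega^i_{\rm DC}-\omega^j_{\rm DC}|<2\pi/T$. (Ref. [6] also excludes pinned sites, of which there are none for $f>J+1+2\pi$.) In particular, a bond is connected if $|\theta_i-\theta_j|<\pi$ up to time $t_w+T$. Let $f_c(T)$ be the force above which the connected bonds of $\mathbb Z^3$ always contain an infinite cluster, almost surely. Let $\tau(f)$ be the infimum of the $T$ for which they do not.

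Below, $c$ and $C$ are positive constants depending only on $J$. We write $\nabla_a u_i=u_{i+e_a}-u_i$, and $\nabla\cdot$ is the backward-difference divergence. The sine of a vector is taken componentwise.

**Theorem 1.** *For every $\eta\in(0,1)$ there is $c_\eta>0$ such that the following holds for all large $f$, with $T_1=\exp(c_\eta f^9)$.*

*(a) On a torus with $f^3\le L\le T_1$, with probability at least $1-T_1^{-3}$, every bond satisfies $|\theta_i-\theta_j|\le\eta$ at all times.*

*(b) On $\mathbb Z^3$, a given bond satisfies this inequality throughout $[0,T_1]$ with probability at least $1-T_1^{-3}$. Almost surely such bonds contain an infinite cluster.*

Hence, for large $f$ and $T$,

$$\tau(f)\ge\exp(cf^9),\qquad f_c(T)\le C(\ln T)^{1/9},\tag{3}$$

which contradicts eq. (1). The next result shows that the exponent 9 in Theorem 1 cannot be increased. On $\mathbb Z^3$, define the strain, the mean velocity and a reference velocity by

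$$\gamma(T)^2=\frac1T\int_0^T\mathbb E|\nabla\theta_0|^2dt,\qquad \bar\omega(T)=\frac{\mathbb E\,\theta_0(T)}{T},\qquad v=f-\frac1{2f}+\frac{21\kappa^2-1/8}{f^3}.$$

**Theorem 2.** *There is $\lambda_0>0$ such that, for each fixed $\lambda\in(0,\lambda_0]$, all sufficiently large $f$ and $T=\exp(\lambda f^9)$,*

$$c\lambda\le\gamma(T)\le C\lambda,\qquad c\lambda^2\le f^3\,[v-\bar\omega(T)]\le C\lambda^2.\tag{4}$$

**Theorem 3.** *Let $t_w=0$. For every large $f$ there is $T\le Cf^6$ at which the disconnected bonds of $\mathbb Z^3$ have density at least $\exp(-Cf^{24})$.*

We begin by removing the fast oscillation. Put

$$\epsilon=1/f,\qquad R=f^3,\qquad x_i=\theta_i-\beta_i,\qquad z_i=e^{\mathrm ix_i},$$

$$s_{ij}=\sin(\theta_j-\theta_i),\qquad c_{ij}=\cos(\theta_j-\theta_i),\qquad (Mu)_i=\kappa\sum_{j\sim i}c_{ij}(u_j-u_i).$$

**Lemma 1.** *There is a local, translation covariant function $g_i(\theta,\beta)=O(\epsilon)$ such that $\phi_i=\theta_i-vt+g_i$ obeys*

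$$\dot\phi=\nabla\cdot(\kappa\sin\nabla\phi+E)+h/R,\qquad E=O(\epsilon),\qquad h_i=H_i-21\kappa^2+O(\epsilon),\tag{5}$$

*where*

$$\begin{aligned}H_i={}&\tfrac12{\rm Re}\,[z_i^*(M^2z)_i]+\tfrac\kappa2\sum_{j\sim i}s_{ij}(G_j-G_i)[1-\cos(x_j-x_i)]\\&+\kappa G_i\sum_{j\sim i}c_{ij}\sin(x_j-x_i)-\tfrac12G_i^2.\end{aligned}\tag{6}$$

*The error bounds are uniform in $\theta$ and $\beta$.*

*Proof.* Let $S_k=\sin x_k$ and $\partial_k=\partial/\partial\theta_k$. Along the flow, $d/dt=f\partial+\mathcal G-\mathcal S$, where

$$\partial=\sum_k\partial_k,\qquad \mathcal G=\sum_kG_k\partial_k,\qquad \mathcal S=\sum_kS_k\partial_k.$$

For a local trigonometric polynomial $A$, let $\langle A\rangle$ be its average over a common shift of all phases. Let $\mathcal IA$ be the zero-average solution of $\partial\,\mathcal IA=A-\langle A\rangle$. Then, exactly,

$$A=\langle A\rangle+\epsilon(\mathcal S-\mathcal G)\mathcal IA+\epsilon\frac{d}{dt}\mathcal IA .$$

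Starting from $A_0=-\sin x_i$, put $A_{n+1}=(\mathcal S-\mathcal G)\mathcal IA_n$ and $g_i=-\sum_{n=0}^3\epsilon^{n+1}\mathcal IA_n$. Four iterations give

$$\dot\theta_i+\dot g_i=f+G_i+\sum_{n=0}^3\epsilon^n\langle A_n\rangle+\epsilon^4A_4,$$

with $A_4$ bounded. Direct differentiation yields $A_1=G_i\sin x_i-\sin^2x_i$ and

$$A_2=(MG-MS)_i\cos x_i-G_i^2\sin x_i+G_i\sin^2x_i+\tfrac12(\sin x_i-G_i)\cos2x_i .$$

Thus $\langle A_0\rangle=0$, $\langle A_1\rangle=-1/2$ and

$$\langle A_2\rangle=\tfrac\kappa2\sum_{j\sim i}[s_{ij}-c_{ij}\sin(x_j-x_i)].$$

The last summand is antisymmetric in $i,j$, so this term is a divergence.

The operator $\mathcal G$ commutes with the common shift, while $\mathcal S$ changes the harmonic by one. Hence only the first harmonic of $\mathcal IA_2$ contributes to $\langle A_3\rangle$:

$$\langle A_3\rangle=\big\langle\mathcal S\,[(MG)_i\sin x_i+(G_i^2+\tfrac14)\cos x_i]\big\rangle .$$

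We have $\mathcal SG=MS$ and

$$\mathcal S(MG)_i=(M^2S)_i-\kappa\sum_{j\sim i}s_{ij}(S_j-S_i)(G_j-G_i).$$

Using $\langle S_jS_i\rangle=\frac12\cos(x_j-x_i)$ and $\langle S_j\cos x_i\rangle=\frac12\sin(x_j-x_i)$, we find $\langle A_3\rangle=H_i-1/8$. Finally, replacing $\sin\nabla\theta$ by $\sin\nabla\phi$ changes the current by $O(\epsilon)$. ∎

The random drag is thus of order $1/R$, and $R$ is the length on which it can build up a strain of order one. We next show that the strain varies slowly on shorter scales.

**Lemma 2.** *There is $\eta_0\in(0,1/2)$ with the following property. If $f$ is large and $\|\nabla\theta\|_\infty\le\eta_0$ on $[0,t_*]$, then on this interval*

$$|\nabla\phi_i(t)-\nabla\phi_j(t)|\le C(|i-j|/R)^{1/3},\tag{7}$$

$$|\phi_i(t)-\phi_i(t')|\le C\big(1+|t-t'|^{1/2}+|t-t'|/R\big).\tag{8}$$

*Proof.* Let $[u]=\sup_{i\neq j}|u_i-u_j|/|i-j|^{1/3}$ and $Y=\sup_{t\le t_*}[\nabla\phi]<\infty$. The kernel $p_s$ of the lattice heat semigroup $P_s=e^{s\kappa\Delta}$ obeys the standard bound

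$$\sum_j|j|^\alpha|\nabla^kp_s(j)|\le C(1+s)^{(\alpha-k)/2}\qquad(0\le\alpha\le1,\ 0\le k\le3).$$

Differences of $p_s$ sum to zero. Hence $\|\nabla^kP_su\|_\infty\le C(1+s)^{1/6-k/2}[u]$ for $k=2,3$.

Put $N=\kappa(\sin\nabla\phi-\nabla\phi)+E$, so that $[N]\le C\eta_0^2Y+C\epsilon$. With $t_-=\max(0,t-R^2)$, eq. (5) gives

$$\nabla\phi(t)=P_{t-t_-}\nabla\phi(t_-)+\int_0^{t-t_-}\nabla P_s\,(\nabla\cdot N+h/R)(t-s)\,ds.$$

The first term has seminorm at most $CR^{-1/3}$. This follows from smoothing if $t_->0$, and from $\phi(0)=O(\epsilon)$ and $\epsilon=R^{-1/3}$ otherwise. The term containing $h$ has seminorm at most $CR^{-1}\int_0^{R^2}(1+s)^{-2/3}ds\le CR^{-1/3}$. Between sites at distance $r$, the term containing $N$ varies by at most

$$C\sup_t[N]\int_0^\infty\min\{(1+s)^{-5/6},\,r(1+s)^{-4/3}\}\,ds\le Cr^{1/3}\sup_t[N].$$

Therefore $Y\le CR^{-1/3}+C\eta_0^2Y$, which proves eq. (7) for small $\eta_0$.

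For eq. (8), average eq. (5) over a cube of side $r=\lceil|t-t'|^{1/2}\rceil$ containing $i$. The average moves at a rate at most $C/r+C/R$, and it differs from $\phi_i$ by at most $Cr$. ∎

We can now average the drag in space. Let $B$ be a cube of side $r=\lceil\delta R\rceil$, called a block, with $\delta R\ge1$. For the 24 vectors $k$ with $0<|k|_1\le2$, define

$$\xi_k(B)=\frac1{|B|}\sum_{i\in B}e^{\mathrm i(\beta_i-\beta_{i+k})},\qquad \Xi(B)=\sum_k|\xi_k(B)|.$$

Assume the hypothesis of Lemma 2, and let $q=\nabla\phi_j$ for any $j\in B$. By eq. (7), evaluating $H_i$, $i\in B$, in the uniformly tilted state $\theta_l=\theta_i+q\cdot(l-i)$ makes an error $O(\delta^{1/3})$. In that state $G=0$. Writing $M_k(q)$ for the corresponding matrix element $(M^2)_{0k}$, we obtain

$$\frac1{|B|}\sum_{i\in B}h_i=-F(q)+W_B(q)+O(\delta^{1/3}),\tag{9}$$

where

$$F(q)=21\kappa^2-\tfrac12M_0(q)=\kappa^2\Big[21-2\Big(\sum_a\cos q_a\Big)^2-\sum_a\cos^2q_a\Big],$$

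$$W_B(q)=\tfrac12\sum_{k\ne0}M_k(q)\,{\rm Re}\,[e^{\mathrm iq\cdot k}\xi_k(B)].$$

For $\|q\|_\infty\le1$ we have $|W_B|\le C\,\Xi(B)$ and

$$c|q|^2\le F(q)\le C|q|^2.\tag{10}$$

Equation (10) says that strain slows a typical region down. This is the mechanism that limits the strain.

For fixed $k$, the pairs $\{i,i+k\}$ with $i$ in a cube of side at most $L-2$ form disjoint paths. The differences $\beta_i-\beta_{i+k}$ are therefore independent and uniform modulo $2\pi$. Hoeffding's inequality for the real and imaginary parts gives

$$\mathbb P(|\xi_k(B)|>u)\le4e^{-|B|u^2/4}.\tag{11}$$

Call $\beta$ *$\delta$-good* if $|\xi_k(B)|\le\delta$ for all $k$ and all cubes $B$ of side $\lceil\delta R\rceil$. The central step is a deterministic bound that is uniform in time and in sample size. Its strategy, bounding the velocity first and then using coercivity, is familiar for viscous Hamilton–Jacobi equations [12].

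**Proposition.** *For every $\eta\in(0,\eta_0]$ there is $\delta\in(0,1/2]$ such that, on any torus, $f\ge1/\delta$ and $\delta$-goodness imply $\|\nabla\theta(t)\|_\infty<\eta$ for all $t\ge0$.*

*Proof.* Suppose not. There are then counterexamples with $\delta_n\to0$ and $f_n\ge1/\delta_n$. Let $t_n$ be the first time at which $\|\nabla\theta\|_\infty=\eta$. We suppress the index $n$ on $R$ and $\phi$.

Given any sites $i_n$ and times $t_n'\le t_n$, interpolate the functions

$$\Phi_n(y,s)=R^{-1}\big[\phi_{i_n+Ry}(t'_n+R^2s)-\phi_{i_n}(t'_n)\big].$$

By Lemma 2, a subsequence converges locally uniformly, together with its spatial gradient, on the limiting range of $s$ for which $0\le t_n'+R^2s\le t_n$. Test eq. (5) against a smooth function and sum by parts. The error $E$ disappears, and by eq. (9) and goodness $h$ may be replaced by $-F$. The limit is therefore a weak solution of

$$\partial_s\Phi=\kappa\sum_a\partial_a\sin(\partial_a\Phi)-F(\nabla\Phi),\qquad|\partial_a\Phi|\le\eta,\tag{12}$$

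where $\partial_a=\partial/\partial y_a$, and $\nabla\Phi$ is Hölder continuous in $y$.

*Step 1: early times.* We claim that

$$\mu_n=R^{-1}\max\{|\phi_i(t)|:\ i\in\mathbb Z^3,\ t\le\min(t_n,R^2)\}\to0.$$

If not, take $t_n'=0$ and let $i_n$ be a maximizing site. By eq. (8), we obtain a bounded nonzero solution of eq. (12) on an interval $[0,s_*]$, $s_*>0$, with zero initial data. Testing with $e^{-|y|}\Phi$ gives

$$\frac{d}{ds}\int e^{-|y|}\Phi^2\le\int e^{-|y|}\big(-\kappa|\nabla\Phi|^2+C|\Phi||\nabla\Phi|\big)\le C\int e^{-|y|}\Phi^2.$$

Hence $\Phi=0$, a contradiction, and the claim follows.

By eq. (7), on the same time interval $\|\nabla\phi\|_\infty\le2\mu_nR/r+C(r/R)^{1/3}$ for every integer $r\ge1$. A suitable choice of $r$ makes this tend to zero. Thus $t_n>R^2$ for large $n$.

*Step 2: no passing.* Fix $0\le\sigma\le R^2$. By Step 1 there are integers $N_\pm$ such that, for all $i$,

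$$2\pi N_-\le\theta_i(\sigma)-\theta_i(0)\le2\pi N_+,\qquad|2\pi N_\pm-v\sigma|\le\mu_nR+C.$$

Both $\theta(t+\sigma)$ and $\theta(t)+2\pi N_\pm$ solve eq. (2). As long as $t+\sigma\le t_n$, their difference solves a linear system whose nearest-neighbor coefficients are at least $\kappa\cos\eta>0$. Such a system preserves nonnegativity, so the ordering persists. Consequently

$$|\phi_i(t+\sigma)-\phi_i(t)|\le\mu_nR+C\qquad(t+\sigma\le t_n).$$

*Step 3: the time $t_n$.* Take $t_n'=t_n$, and let $i_n$ be the base of a bond with strain $\eta$. By Step 2, the limit $\Phi$ is independent of $s\in[-1,0]$. It solves

$$\kappa\nabla\cdot\sin\nabla\Phi=F(\nabla\Phi)\quad\text{on }\mathbb R^3,$$

and $|\partial_b\Phi(0)|=\eta$ for some $b$. This equation is uniformly elliptic, so its $C^{1,1/3}$ solution is smooth [13]. The derivative $w=\partial_b\Phi$ satisfies

$$\kappa\sum_a\partial_a\big(\cos(\partial_a\Phi)\,\partial_aw\big)=(\nabla F)(\nabla\Phi)\cdot\nabla w$$

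and attains a global extremum at the origin. By the strong maximum principle [13], $|w|\equiv\eta$. By eq. (10), the bounded vector field $\kappa\sin\nabla\Phi$ then has divergence at least $c\eta^2$ everywhere. Integration over a large cube shows that this is impossible. ∎

To pass to the infinite lattice we need a propagation bound. Suppose that two fields differ by at most $\nu$ at all sites $j$ with $|j-i|_1<n$, and let $\theta,\theta'$ be the corresponding solutions. The quantity $U=\sup_je^{-|j-i|_1}|\theta_j-\theta'_j|$ obeys $U(t)\le\int_0^t(KU+\nu+2e^{-n})$, with $K=K(J)\ge1$. Gronwall's inequality gives

$$|\theta_i(t)-\theta_i'(t)|\le e^{Kt}(\nu+2e^{-n}).\tag{13}$$

*Proof of Theorem 1.* Take $\delta$ from the Proposition for $\min(\eta/2,\eta_0)$, and set $c_\eta=\delta^5/32$. By eq. (11), a torus of side $L\ge R$ fails to be $\delta$-good with probability at most

$$96L^3\exp(-\delta^5R^3/4)=96L^3T_1^{-8}.$$

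This proves (a).

For (b), tile $\mathbb Z^3$ by cubes of side $n=\lceil2KT_1\rceil$. Call a cube open if the field in the concentric cube of side $3n$, extended periodically, is $\delta$-good. This fails with probability at most $CT_1^{-5}$. By the Proposition and eq. (13), every bond touching an open cube has strain at most $\eta$ until time $T_1$.

The events of being open have a fixed finite range of dependence on the lattice of cubes, and their probability tends to one. Such a process dominates supercritical independent site percolation once this probability is close enough to one [14]. Hence the open cubes, and with them the bonds in question, percolate. ∎

Next we turn to the growth of strain. The scales in the proof are those of the Halperin–Lax optimal fluctuation [15]: a drag excess of order $\lambda^2/R$ over a region of size $R/\lambda$.

*Proof of Theorem 2.* Fix $\lambda$, and use a tiling by blocks of side $r=\lceil\delta R\rceil$. Here $\delta$ is a new small parameter, and $o(1)$ refers to the limit $f\to\infty$ followed by $\delta\to0$.

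Choose a multiple $\ell$ of $r$ in $[R/\lambda,2R/\lambda]$ and a multiple $L$ of $\ell$ in $[6KT,7KT]$. By eq. (13), we may work on the torus of side $L$, with errors exponentially small in $T$. Take $\lambda_0\le c_{\eta_0}/2$. By Theorem 1(a), $\|\nabla\theta\|_\infty\le\eta_0$ for all times, except on an event of probability at most $T^{-3}$. That event contributes $o(1)$ to the quantities below, since $|\nabla\theta|$ and $|\phi|$ are at most $CT$. We work on its complement.

Put $D=-R\phi_0(T)/T$, which is bounded by eq. (8). Sum eq. (5) over the torus, and use eq. (9), translation invariance and $\mathbb E\,\Xi(B)\to0$. This gives

$$R[v-\bar\omega(T)]=\mathbb ED+o(1)=\frac1T\int_0^T\mathbb EF(\nabla\theta_0)\,dt+o(1).$$

By eq. (10), it suffices to prove that $c\lambda^2\le D\le C\lambda^2$ with probability tending to one.

*Lower bound.* Consider a cube $Q$ of side $\rho R$, where $\rho=\Lambda/\sqrt m$. The large constant $\Lambda$ and the small number $m$ are fixed below. Pair the sites into dominoes $\{i,i+e_1\}$ with $i_1$ even. Define a law $\mathbb Q$ by giving each domino within distance $r+2$ of $Q$, in the maximum norm, the density $1+2m\cos(\beta_i-\beta_{i+e_1})$.

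Under $\mathbb Q$, the law of large numbers gives $\xi_{\pm e_1}(B)\to m/2$ and $\xi_k(B)\to0$ for the other $k$, in every block meeting $Q$. Also

$$M_{\pm e_1}(q)=-4\kappa^2\cos q_1\sum_a\cos q_a.$$

Hence, with $\mathbb Q$-probability tending to one, $Q$ is *slow*, meaning that $W_B(q)\le-c_1m$ for all these blocks and all $\|q\|_\infty\le1$. Here $c_1>0$ depends only on $J$.

There are at most $(\rho R)^3$ modified dominoes, and each contributes a factor $1+2m^2$ to $\mathbb E(d\mathbb Q/d\mathbb P)^2$. The Cauchy–Schwarz inequality gives

$$\mathbb P(Q\text{ is slow})\ge\tfrac12\exp(-2\Lambda^3\sqrt m\,R^3)=\frac1{2T}\qquad\text{for }\sqrt m=\frac{\lambda}{2\Lambda^3}.$$

Within distance $\sqrt T$ of the origin there are $cT^{3/2}/(\rho R)^3\gg T$ independent candidates. One of them is therefore slow with probability tending to one.

Center the coordinates $y=i/R$ on this cube. Let $\psi=\prod_a\cos(\pi y_a/\rho)$ inside it and $\psi=0$ outside. Let $X$ be the mean of $\phi$ with weight $\psi^2$, and write $p=\nabla\phi$. Summation by parts in eq. (5), with eqs. (9) and (10), yields

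$$R\dot X\le\frac{\sum_i\big(2\kappa\psi|\nabla_y\psi||p|-c\psi^2|p|^2\big)}{\sum_i\psi^2}-c_1m+o(1)\le\frac C{\rho^2}-c_1m+o(1).$$

For a large constant $\Lambda$, the right side is at most $-c_1m/2+o(1)$. The strain bound gives $\phi_0(T)\le X(T)+C\sqrt T$. Thus $D\ge c_1m/2-o(1)$, and $m$ is a constant times $\lambda^2$.

*Upper bound.* Tile the torus by cubes $Q$ of side $\ell$, each containing a number of blocks that is bounded as $f\to\infty$. Equation (11) implies $\mathbb E\exp(|B||\xi_k(B)|^2/8)\le5$. For fixed $k$, the variables for the different blocks of $Q$ are independent. Hence

$$\mathbb P\Big(\sum_{B\subset Q}|B||\xi_k(B)|^2>32\lambda R^3\Big)\le5^{(\ell/r)^3}T^{-4}.$$

There are at most $CT^3$ cubes. Put $\Xi_i=\Xi(B)$ for $i\in B$. With probability tending to one, every $Q$ then satisfies $\sum_{i\in Q}\Xi_i^2\le C\lambda R^3$.

The Gagliardo–Nirenberg inequality on a cube, transferred to the lattice by multilinear interpolation, reads

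$$\|u\|_4^2\le C\|\nabla u\|_2^{3/2}\|u\|_2^{1/2}+C\ell^{-3/2}\|u\|_2^2 .$$

With the Cauchy–Schwarz inequality it gives, on each $Q$,

$$\sum_i\Xi_iu_i^2\le C\sqrt\lambda\,\|R\nabla u\|_2^{3/2}\|u\|_2^{1/2}+C\lambda^2\|u\|_2^2.\tag{14}$$

Now set $u_i=\exp(-b\phi_i/R)$ and $Z=\sum_iu_i^2$. Choose the constant $b$ so large that $2F(p)\le b\kappa|p|^2$ for $\|p\|_\infty\le1$. By eq. (5) and summation by parts,

$$R^2\dot Z=-\sum_iu_i^2\big[4b^2\kappa\,p\cdot\sin p+2bh_i+O(\epsilon)\big].$$

Across a block, $u^2$ varies by a factor $1+O(\delta)$, so eq. (9) applies to the term containing $h$. Moreover, $p\cdot\sin p\ge|p|^2/2$ and $|R\nabla u|^2=b^2u^2|p|^2(1+o(1))$. Therefore

$$R^2\dot Z\le-\kappa\|R\nabla u\|_2^2+C\sum_i\Xi_iu_i^2+o(1)Z\le(C\lambda^2+o(1))Z,$$

where the last step uses eq. (14) and Young's inequality on each cube. Since $u_0(T)^2\le Z(T)$, $Z(0)\le2L^3$ and $R^2\ln L/T\to0$, we conclude that $D\le C\lambda^2+o(1)$. ∎

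It remains to show that bonds really slip. Coppersmith's force balance needs an extra ingredient here, because the drag (6) depends on the strain and could adjust to remove the imbalance. We construct a field for which it cannot.

*Proof of Theorem 3.* Define $\beta^*$, with period $2n$ in $i_1$, by

$$\beta^*_i=0\quad(0\le i_1<n,\ \text{slab I}),\qquad\beta_i^*=\pi(i_1+i_2+i_3)\quad(n\le i_1<2n,\ \text{slab II}).$$

By symmetry, the solution depends only on $i_1$ and the parity of $i_2+i_3$. Let $\chi_l=\phi_{(l,1,0)}-\phi_{(l,0,0)}$. Equation (5) gives

$$|\dot\chi_l+8\kappa\sin\chi_l|\le4\kappa\|\chi\|_\infty+C\epsilon .$$

Thus the maximum of $|\chi_l|$ cannot cross $C'\epsilon$, for a large constant $C'$. Up to $O(\epsilon)$, we may therefore evaluate eq. (6) with $\theta$ depending on $i_1$ alone. No restriction is placed on $w_\pm=\theta_{i\pm e_1}-\theta_i$.

Since $M$ is symmetric, the slab average of the first term of eq. (6) equals that of $\frac12|Mz|^2$, up to $O(1/n)$. Away from the slab boundaries,

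$$\frac{(Mz)_i}{z_i}=\begin{cases}\kappa\sum_\pm\cos w_\pm\,(e^{\mathrm iw_\pm}-1)&\text{in I},\\[2pt]-8\kappa-\kappa\sum_\pm\cos w_\pm\,(e^{\mathrm iw_\pm}+1)&\text{in II}.\end{cases}$$

The modulus is at most $4\kappa$ in I. It is at least $15\kappa/2$ in II, because $\cos w\,(\cos w+1)\ge-1/4$.

Only longitudinal bonds contribute to the other three terms. For such a bond, $s_{ij}(G_j-G_i)=\kappa s(s'+s''-2s)$, where $s,s',s''$ are the sines of the phase differences on it and on its two neighbors along $e_1$. This lies in $[-4\kappa,\kappa/2]$. Also $|G_i|\le2\kappa$ and $|\sin w\cos w|\le1/2$. In units of $\kappa^2$, the second, third and fourth terms of eq. (6) thus lie in $[-8,1]$, $[-2,2]$ and $[-2,0]$.

Up to $O(\epsilon+1/n)$, the average of $H$ is consequently at most $(8+1+2)\kappa^2=11\kappa^2$ in I and at least $(28-8-2-2)\kappa^2=16\kappa^2$ in II. Averaging eq. (5) over the slabs gives, at all times,

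$$\frac d{dt}(\bar\phi_{\rm II}-\bar\phi_{\rm I})\ge\frac{5\kappa^2-C\epsilon-C/n}{R}-\frac Cn\ge\frac{4\kappa^2}R,$$

provided that $n=\lceil C''R\rceil$ with a large constant $C''$. At a time $T$ equal to a large constant times $R^2$, the difference of the slab averages of $\theta$ exceeds $7(2n+1)$. Some bond in $[0,2n)\times\{0,1\}^2$ then has $|\theta_i-\theta_j|>7$.

By eq. (13), the same bond has $|\theta_i-\theta_j|>2\pi$ for every field that is within $e^{-KT}/10$ of $\beta^*$ on a ball of radius $CT$. Such fields have probability at least $\exp(-CT^4)\ge\exp(-Cf^{24})$, after enlarging $C$. The ergodic theorem turns this probability into a density. ∎

In conclusion, the moving solid of the driven random-field XY model lives far longer at strong drive than eq. (1) predicts. The proofs identify the reason. Disorder survives time averaging only as a drag of order $f^{-3}$. To produce a strain of order one, the pinning must therefore be atypical over about $(f^3)^3$ sites, which has probability exponentially small in $f^9$. A logarithmic law does hold, but for the strain: in the regime of Theorem 2, $\gamma\asymp f^{-9}\ln T$, and the DC velocity falls below $v$ by an amount of order $f^{-21}(\ln T)^2$.

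These results are asymptotic in $f$, and their constants are not explicit. They do not conflict with the data of ref. [6], where $f_c<1$ at $J=1$, but they exclude the extrapolation of those data to long times. On the infinite lattice they concern a fixed precursor time, whereas Theorem 1(a) holds for any precursor time.

Two questions remain. The exponent 9 is sharp for the strain, but for the density of actual slips at the time of Theorem 3 we have only placed the exponent between 9 and 24. More importantly, we have not shown that the slips ever destroy the infinite cluster. The qualitative conclusion of ref. [6], that $\tau(f)$ is finite for every $f$, is thus neither proved nor disproved here. If it is true, eq. (3) shows that $f_c(T)$ diverges no faster than $(\ln T)^{1/9}$.

**References**

1. G. Grüner, Rev. Mod. Phys. **60** (1988) 1129.
2. G. Blatter *et al.*, Rev. Mod. Phys. **66** (1994) 1125.
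3. A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73** (1994) 3580.
4. L. Balents and M. P. A. Fisher, Phys. Rev. Lett. **75** (1995) 4270.
5. S. N. Coppersmith, Phys. Rev. Lett. **65** (1990) 1044; S. N. Coppersmith and A. J. Millis, Phys. Rev. B **44** (1991) 7799.
6. T. Nogawa, H. Yoshino and H. Matsukawa, arXiv:cond-mat/0503422; see also Prog. Theor. Phys. Suppl. **161** (2006) 306.
7. S. H. Strogatz, C. M. Marcus, R. M. Westervelt and R. E. Mirollo, Phys. Rev. Lett. **61** (1988) 2380.
8. L. Sneddon, M. C. Cross and D. S. Fisher, Phys. Rev. Lett. **49** (1982) 292.
9. A. A. Middleton, Phys. Rev. Lett. **68** (1992) 670.
10. L.-W. Chen, L. Balents, M. P. A. Fisher and M. C. Marchetti, Phys. Rev. B **54** (1996) 12798.
11. J. P. Moroney and P. R. Eastham, arXiv:2101.05776; R. Gutiérrez and R. Cuerno, arXiv:2210.03782.
12. S. N. Armstrong and H. V. Tran, arXiv:1310.4566.
13. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chaps. 3, 6 and 8.
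14. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25** (1997) 71.
15. B. I. Halperin and M. Lax, Phys. Rev. **148** (1966) 722.
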